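\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\containment}{\ensuremath{\mathsf{NP\subseteq coNP/poly}}}
\newcommand{\ncontainment}{\ensuremath{\mathsf{NP\not\subseteq coNP/poly}}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}

\title{Tight Sparsification Bounds for Multiway Cut,\\ Cluster Editing and Feedback Arc Set in Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far several classic edge problems on $n$-vertex graphs can be sparsified in polynomial time. Our main result is that \textsc{Multiway Cut} with any fixed number $q\ge3$ of terminals has sparsification exponent exactly $3/2$. A deterministic algorithm reduces every simple graph to a spanning subgraph with $O(n^{3/2}\log n)$ edges and the same minimum multiway cuts. No polynomial-time algorithm produces an equivalent instance of any problem with $O(n^{3/2-\varepsilon})$ bits, unless \containment. With $n^\beta$ terminals the exponent is $\max\{3/2,1+\beta\}$. For every fixed metric, \textsc{$0$-Extension} is either solvable in polynomial time or has exponent $3/2$. This answers the question of Jansen and Pieterse whether a natural problem on general graphs admits subquadratic sparsification. We also settle the two edge problems that remained from their list: neither \textsc{Cluster Editing} nor \textsc{Feedback Arc Set in Tournaments} can be compressed to $O(n^{2-\varepsilon})$ bits, unless \containment.
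\end{abstract}

\section{Introduction}

\paragraph{Background.}
A sparsification algorithm runs in polynomial time and replaces an instance on $n$ vertices by an equivalent one with far fewer than $n^2$ edges or, more liberally, far fewer than $n^2$ bits. Dell and van Melkebeek~\cite{DvM} showed that \textsc{Vertex Cover} has no such algorithm with output size $O(n^{2-\varepsilon})$ unless \containment. Jansen and Pieterse~\cite{JP17} proved the same for \textsc{$4$-Coloring}, \textsc{Hamiltonian Cycle} and \textsc{Dominating Set}. They also found that \textsc{$d$-Not-All-Equal-SAT} can be sparsified below its trivial size.

Their paper ends with three questions about graphs. One concerns \textsc{$3$-Coloring}. Another concerns problems whose solution is a set of edges, where their constructions break down; they name \textsc{Max Cut}, \textsc{Cluster Editing} and \textsc{Feedback Arc Set in Tournaments}. The last asks whether any natural problem on general graphs has a subquadratic sparsification. Quadratic lower bounds have since been proved for \textsc{$3$-Coloring}~\cite{JP19}, for \textsc{Max Cut}~\cite{JW}, and for every NP-hard case of \textsc{List $H$-Coloring}~\cite{CJOPR}. The authors of~\cite{CJOPR} knew of no NP-hard problem on general graphs with a nontrivial sparsification, and asked whether a natural one exists at all.

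\paragraph{Our results.}
We show that a textbook NP-hard problem can be sparsified, and that its optimal exponent is not an integer. The problem is \textsc{Multiway Cut}: delete as few edges as possible from a simple graph so that $q$ given terminals end up in different components. For every fixed $q\ge 3$ the optimal size is $n^{3/2\pm o(1)}$, assuming \ncontainment\ (Theorem~\ref{thm:main}). We also decide the two remaining problems named in~\cite{JP17}, and we begin with those.

For \textsc{Cluster Editing} and \textsc{Feedback Arc Set in Tournaments} we rule out size $O(n^{2-\varepsilon})$ (Theorems~\ref{thm:ce} and~\ref{thm:fast}). In both problems every pair of vertices contributes to the objective, so the unused part of a composition cannot be switched off. We make use of this contribution. The non-edges of a sparse graph add up to a quadratic penalty on the size of a vertex set, and the penalty forces a solution to select exactly one input. The inputs are placed on the edges of a norm graph, which ensures that no large set can make up for the penalty.

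For \textsc{Multiway Cut} we compute a spanning subgraph with $O(n^{3/2}\log n+qn)$ edges that has the same optimal solutions (Theorem~\ref{thm:upper}). An optimal solution cuts at most $n$ edges between non-terminals, and each non-terminal follows a strict majority of its neighbors if there is one. Inside an expander, these two facts identify an edge that can be deleted.

Both terms of the bound are needed (Theorems~\ref{thm:lower} and~\ref{thm:many}). For the first, we store $t$ inputs in a flow network with about $t^{1/3}$ layers of width about $t^{1/3}$. Every edge is saturated by a maximum flow and therefore acts as an implication on minimum cuts. A third terminal lets us evaluate a small circuit on the cut. The argument extends to \textsc{$0$-Extension}, where every fixed metric gives either a polynomial-time problem or exponent $3/2$. Finally, a simpler version of the upper bound reduces \textsc{Matching Cut} to $O(n\log^2 n)$ edges (Theorem~\ref{thm:mc}).

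\paragraph{Related work.}
Our upper bound adapts an idea from fast algorithms for minimum cuts. Kawarabayashi and Thorup~\cite{KT} contract the cores of expanders in simple graphs. Abboud, Krauthgamer and Trabelsi~\cite{AKT} use this method to compute a minor with $\tilde O(n\sqrt k)$ edges that preserves all two-sided cuts of size at most $k$ in which each vertex has enough neighbors on its own side. We extend their argument to many labels and obtain a subgraph. Layered networks are the standard example of a flow of value $f$ that needs $\Omega(n\sqrt f)$ edges (cf.~\cite{KL}), and the description of minimum cuts by implications is due to Picard and Queyranne~\cite{PQ}. We use the hardness gadget of Dahlhaus et al.~\cite{DJPSY} and the table layout of Dell and Marx~\cite{DM}.

Brakensiek et al.~\cite{BGJLW} construct constraint languages with any prescribed rational kernel exponent at least $1$, and note that the tight exponents known before were integers. We know of no earlier fractional exponent for a classic graph problem parameterized by its number of vertices. Kernels for \textsc{Multiway Cut} in terms of the cut size~\cite{KW} give nothing when that size is linear in $n$. The NP-hardness proofs for tournaments in~\cite{Alon,CTY} increase the number of vertices polynomially, so they do not preserve a quadratic lower bound.

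\section{Preliminaries}

Graphs are simple and unweighted unless we call them multigraphs. We write $[r]=\{1,\dots,r\}$, and $e_G(X)$ is the number of edges of $G$ inside $X$. The parameter is always the number of vertices.

A \emph{generalized kernel of size $h(n)$} is a polynomial-time algorithm that maps each $n$-vertex instance to an equivalent instance of some fixed problem, encoded in at most $h(n)$ bits. The \emph{sparsification exponent} of a problem is the infimum of all $d$ for which it has a generalized kernel of size $O(n^d)$. Lower bounds on the exponent transfer along polynomial-time reductions that increase the number of vertices by a constant factor.

All our lower bounds start from \textsc{Clique}, so we need only the following case of \textsc{or}-cross-composition.

\begin{definition}
Let $d$ be a positive real. A \emph{composition of degree $d$} into a problem $\mathcal Q$ is a polynomial-time algorithm that receives $t$ graphs on the vertex set $[s]$ and an integer $2\le\kappa\le s$. It outputs an instance of $\mathcal Q$ with $O(t^{1/d}s^{O(1)})$ vertices, which is a yes-instance if and only if some input graph has a clique of size $\kappa$.
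\end{definition}

\begin{theorem}[{\cite[Theorem 3.8]{BJK}}]\label{thm:bjk}
If there is a composition of degree $d$ into $\mathcal Q$, then $\mathcal Q$ has no generalized kernel of size $O(n^{d-\varepsilon})$ for any $\varepsilon>0$, unless \containment.
\end{theorem}

When a construction has room for more than $t$ inputs, we repeat some of them. As in~\cite{DM}, we express cliques as multicolored bicliques. Call an element $(c,u)$ of $[\kappa]\times[s]$ a \emph{pick} of \emph{color} $c$. A set of picks is \emph{full} if it has exactly one pick of each color. Picks $(c,u)$ and $(c',u')$ are \emph{compatible} in a graph $G$ on $[s]$ if either $c=c'$ and $u=u'$, or $c\ne c'$ and $uu'\in E(G)$.

\begin{observation}\label{obs:picks}
The graph $G$ has a $\kappa$-clique if and only if there are two full sets such that every pick of the first is compatible in $G$ with every pick of the second.
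\end{observation}

\section{Cluster Editing}

\textsc{Cluster Editing} asks whether a graph can be turned into a disjoint union of cliques by adding and deleting at most a given number of edges. We first prove a lower bound for an auxiliary problem, which also serves in the next section. For distinct vertices of a graph, let $W(u,v)=1$ if they are adjacent and $W(u,v)=-1$ otherwise. Let $W(X)$ be the sum of $W(u,v)$ over all unordered pairs in $X$.

\defproblem{Signed Subgraph}{A graph $H$ on $N$ vertices and integers $\lambda,\tau$ with $0\le\lambda\le N$.}{Is there a set $X\subseteq V(H)$ with $f(X):=W(X)+\lambda|X|\ge\tau$?}

The inputs of the composition will be indexed by the edges of a graph that is almost dense but has no large dense part.

\begin{lemma}\label{lem:norm}
For each integer $r\ge2$ there is an integer $c_r$ with the following property. Given $t$, one can construct in time polynomial in $t$ a bipartite graph $I$ with $O(t^{r/(2r-1)})$ vertices and at least $t$ edges, in which any $y$ vertices span at most $c_ry^{2-1/r}$ edges.
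\end{lemma}
\begin{proof}
Choose a prime $p$ between $t^{1/(2r-1)}$ and twice that number. Take two copies of $\mathbb F_{p^r}$. Join $a$ in the first copy to $a'$ in the second if $(a+a')^{1+p+\dots+p^{r-1}}=1$. Every vertex has degree at least $p^{r-1}$, so there are at least $p^{2r-1}\ge t$ edges. Koll\'ar, R\'onyai and Szab\'o~\cite{KRS} proved that any $r$ vertices on one side have at most $r!$ common neighbors. The last property follows from the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}.
\end{proof}

\begin{lemma}\label{lem:signed}
\textsc{Signed Subgraph} has no generalized kernel of size $O(N^{2-\varepsilon})$ for any $\varepsilon>0$, unless \containment.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:bjk} it is enough to give a composition of degree $2-1/r$ for every $r\ge2$. Take $I$ from Lemma~\ref{lem:norm} and assign an input $G_{ij}$ to each edge $ij$ of $I$, using every input. Put
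\[
g=\kappa s,\qquad K=2\kappa,\qquad b=2\bigl(32K(c_r+1)g^2\bigr)^r,\qquad m=Kb .
\]
Note that $b\ge4K$.
\begin{enumerate}
\item Build a graph $G$ with one \emph{group} of $g$ vertices for each vertex of $I$. Each group is a copy of the set of picks. Within a group, join picks of different colors. For each edge $ij$ of $I$, join a pick of group $i$ to a pick of group $j$ if they are compatible in $G_{ij}$.
\item Build $H$ from a clique $B_v$ of size $b$ for each $v\in V(G)$. Choose one \emph{representative} in each $B_v$. For each edge $uv$ of $G$, join the representatives of $B_u$ and $B_v$.
\item Set $\lambda=m-b+1$ and $\tau=\binom{m+1}2+K(K-1)$.
\end{enumerate}
Since $I$ is bipartite, a clique of $G$ meets at most two groups, and it has at most $\kappa$ vertices in each. By Observation~\ref{obs:picks}, $G$ has a $K$-clique if and only if some input has a $\kappa$-clique. A set $Y\subseteq V(G)$ of size $y$ meets at most $y$ groups. Hence
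\begin{equation}\label{eq:sparse}
e_G(Y)\le gy+g^2c_ry^{2-1/r}\le \frac{y^2}{32K}\qquad\text{whenever } y\ge b/2 .
\end{equation}

\begin{claim}
Some set $X$ has $f(X)\ge\tau$ if and only if $G$ has a $K$-clique.
\end{claim}
\begin{proof}
For $X\subseteq V(H)$ let $x=|X|$ and $x_v=|X\cap B_v|$. Let $Y$ be the set of vertices of $G$ whose representative lies in $X$, and let $y=|Y|$. We have $W(X)=2\sum_v\binom{x_v}2+2e_G(Y)-\binom x2$. Expanding gives
\[
f(X)=\binom{m+1}2+2e_G(Y)-\pi,\qquad
\pi:=\frac{(x-m)(x-m-1)}2+\sum_vx_v(b-x_v).
\]
All terms of $\pi$ are nonnegative.

$(\Leftarrow)$ Let $X$ be the union of the sets $B_v$ over a $K$-clique. Then $\pi=0$ and $f(X)=\tau$.

$(\Rightarrow)$ If $f(X)\ge\tau$, then
\begin{equation}\label{eq:yes}
2e_G(Y)-K(K-1)\ge\pi\ge0 .
\end{equation}
When $y\le K$, this makes $Y$ a $K$-clique. Suppose that $y>K$. Say that $X$ contains $y_1$ of the sets $B_v$ entirely and $y_2$ of them partially, so that $y\le y_1+y_2$. The sum in $\pi$ is at least $(b-1)y_2$. If $y_1>K$, then $x-m\ge b(y_1-K)$, and the first term of $\pi$ is at least $(b-1)(y_1-K)$. In either case $\pi\ge(b-1)(y-K)$. Each of the following cases contradicts~\eqref{eq:yes}.
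\begin{itemize}
\item If $y<b/2$, then $2e_G(Y)-K(K-1)\le(y-K)(y+K-1)<(b-1)(y-K)\le\pi$.
\item If $b/2\le y\le4Kb$, then~\eqref{eq:sparse} gives $2e_G(Y)\le by/4\le(b-1)(y-K)\le\pi$.
\item If $y>4Kb$, then $x-m-1\ge y/2$, and~\eqref{eq:sparse} gives $2e_G(Y)\le y^2/8\le\pi$.\qedhere
\end{itemize}
\end{proof}

The graph $H$ has $N=bg|V(I)|=O(t^{r/(2r-1)}s^{O(r)})$ vertices, and $0\le\lambda\le N$. So this is a composition of degree $2-1/r$.
\end{proof}

To pass to \textsc{Cluster Editing} we attach two large cliques. This is a common device (cf.~\cite{FKPPV}), and the treatment of twins below is standard~\cite{Guo}.

\begin{theorem}\label{thm:ce}
\textsc{Cluster Editing} has no generalized kernel of size $O(n^{2-\varepsilon})$ for any $\varepsilon>0$, unless \containment.
\end{theorem}
\begin{proof}
Let $(H,\lambda,\tau)$ be an instance of \textsc{Signed Subgraph} with vertex set $V$. Let $\bar d(v)\le N-1$ be the number of non-neighbors of $v$ in $H$. We extend $H$ to a graph $G'$.
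\begin{enumerate}
\item Add sets $A$, $A'$ and $B$ of sizes $4N+2\lambda$, $N$ and $4N+1$. Make $A\cup A'$ a clique and make $B$ a clique.
\item Join each $v\in V$ to all of $A\cup B$, and to all but $\bar d(v)$ vertices of $A'$.
\end{enumerate}
For a partition of $V(G')$ into clusters, let $\Phi$ be the sum of $W(C)$ over its clusters $C$, with $W$ taken in $G'$. Realizing the partition takes $|E(G')|-\Phi$ edits.

\begin{claim}
Every partition that maximizes $\Phi$ has the form $\{A\cup A'\cup X,\ B\cup(V\setminus X)\}$ for some $X\subseteq V$.
\end{claim}
\begin{proof}
The \emph{gain} of a vertex $u$ is the sum of $W(u,u')$ over the other vertices $u'$ of its cluster. Suppose that two vertices of $A$ lie in different clusters. They are adjacent twins, so moving one of smallest gain into the cluster of the other raises $\Phi$ by at least $1$. Thus $A$ lies in one cluster $C_A$. Likewise, $B$ lies in one cluster $C_B$.

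If $C_A=C_B$, then splitting off $B$ raises $\Phi$ by at least $|B|(|A|-N)>0$. So the two clusters differ. A vertex of $A'$ outside $C_A$ has gain at most $2N$, and would have gain at least $|A|-N\ge3N$ in $C_A$. Hence $A'\subseteq C_A$. Finally, a vertex of $V$ outside $C_A\cup C_B$ has gain less than $N$, and would have gain at least $|B|-N>N$ in $C_B$.
\end{proof}

Write $\Phi(X)$ for the value of the partition in the claim, and compare it with $\Phi(\emptyset)$. The pairs between $v\in X$ and the new vertices contribute a change of
\[
|A|+|A'|-2\bar d(v)-|B|=N-1-2\bar d(v)+2\lambda .
\]
The pairs inside $V$ contribute a change of $2W(X)-\sum_{v\in X}(N-1-2\bar d(v))$. Therefore $\Phi(X)=\Phi(\emptyset)+2f(X)$. With budget $|E(G')|-\Phi(\emptyset)-2\tau$ we obtain an equivalent instance on at most $12N+1$ vertices, and Lemma~\ref{lem:signed} applies.
\end{proof}

\section{Feedback Arc Set in Tournaments}

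This problem asks whether the vertices of a tournament can be ordered so that at most a given number of arcs point backward. The \emph{cost} of an ordering is its number of backward arcs. We reduce from \textsc{Signed Subgraph} by giving each vertex two possible positions, one on the left and one on the right.

\begin{theorem}\label{thm:fast}
\textsc{Feedback Arc Set in Tournaments} has no generalized kernel of size $O(n^{2-\varepsilon})$ for any $\varepsilon>0$, unless \containment.
\end{theorem}
\begin{proof}
Let $(H,\lambda,\tau)$ be an instance of \textsc{Signed Subgraph} with vertices $v_1,\dots,v_N$. Define
\[
c_i=\sum_{j>i}W(v_i,v_j),\qquad z_i=3N+\lambda+\tfrac12\bigl(c_i+5(N-i)-4(i-1)\bigr).
\]
Since $c_i\equiv N-i\pmod 2$, the number $z_i$ is an integer, and $0\le z_i\le6N+\lambda$. Put $M=35N$.
\begin{enumerate}
\item Create a transitive tournament of \emph{anchors}, consisting of the consecutive blocks
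\[
L_1,\dots,L_{N-1},\ A,\ Z,\ B,\ R_1,\dots,R_{N-1},
\]
where $|L_j|=5$, $|R_j|=4$, $|A|=|B|=M$ and $|Z|=6N+\lambda$.
\item Add $v_1,\dots,v_N$. For $i<j$, add the arc $v_i\to v_j$ if $v_iv_j\in E(H)$, and the arc $v_j\to v_i$ otherwise.
\item Direct the arcs from $L_j\cup R_j$ to $v_i$ if $j<i$, and from $v_i$ to $L_j\cup R_j$ if $j\ge i$.
\item Direct the arcs from $v_i$ to $A$, and from $B$ to $v_i$. Let exactly $z_i$ vertices of $Z$ point to $v_i$, and let $v_i$ point to the rest of $Z$.
\end{enumerate}
The \emph{canonical ordering} for $X\subseteq V(H)$ lists the anchors in their transitive order. It places $v_i$ after exactly $i-1$ of the blocks $L_j$ and before $A$ if $v_i\notin X$. It places $v_i$ after $B$ and after exactly $i-1$ of the blocks $R_j$ if $v_i\in X$. Let $\mathrm{cost}(X)$ be its cost.

\begin{claim}
For every $X$ we have $\mathrm{cost}(X)=\mathrm{cost}(\emptyset)-f(X)$.
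\end{claim}
\begin{proof}
On the left, $v_i$ has $z_i+M+4(i-1)$ backward arcs to or from anchors. On the right it has $5(N-i)+M+|Z|-z_i$. By the choice of $z_i$, moving $v_i$ to the right changes this number by $-c_i-\lambda$.

A pair $v_i,v_j$ with $i<j$ changes its order exactly when $v_i\in X$ and $v_j\notin X$. This changes the cost by $W(v_i,v_j)$. These changes sum to $\sum_{v_i\in X}c_i-W(X)$. The total change is $-\lambda|X|-W(X)$.
\end{proof}

\begin{claim}
Some canonical ordering has minimum cost.
\end{claim}
\begin{proof}
Start from an optimal ordering. All vertices of $A$ have the same arcs to the vertices outside $A$. So we may move all of $A$, in transitive order, to the position of a member that has the fewest backward arcs to or from the outside. Do the same for $B$. The ordering is still optimal, and $A$ and $B$ are now intervals.

Let $S$ be the set of vertices outside $A\cup B$. Then $|S|\le17N<M/2$. If $B$ preceded $A$, exchanging the two intervals would repair $M^2$ arcs and spoil at most $2M|S|<M^2$. So $A$ precedes $B$, and the intervals divide $S$ into a left, a middle and a right zone. The number of backward arcs between a vertex of $S$ and $A\cup B$ depends only on its zone:
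\[
\begin{array}{c|ccc}
&\text{left}&\text{middle}&\text{right}\\\hline
\text{vertex of }L_j&0&M&2M\\
\text{vertex of }Z&M&0&M\\
\text{vertex of }R_j&2M&M&0\\
v_i&M&2M&M
\end{array}
\]
Moving one vertex affects fewer than $M$ arcs inside $S$, so every vertex lies in one of its cheapest zones. Let $X$ be the set of vertices $v_i$ in the right zone. The zones then agree with those of the canonical ordering for $X$, and it remains to compare the orders within each zone. The middle zone is $Z$, on which the canonical ordering has cost zero.

Consider the left zone. Suppose that it has anchors $a\to a'$ with $a'$ placed before $a$. Exchanging them repairs their arc. It increases the cost at a vertex $u$ between them only if $a'\to u\to a$, and by Steps 1 and 3 no vertex of the zone has this property. Hence the anchors are already sorted.

Let $d_i$ be the number of anchors between $v_i$ and its canonical position. This is also the number of backward arcs between $v_i$ and the anchors of the zone. If $i<j$ but $v_j$ precedes $v_i$, then $d_i+d_j\ge4(j-i)$. Charge this inversion to an endpoint whose displacement is at least $2(j-i)$. Each $v_i$ is charged at most $d_i$ times, so there are at most $\sum_id_i$ inversions. Passing to the canonical order saves $\sum_id_i$ arcs and loses at most one arc per inversion. The right zone is handled in the same way.
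\end{proof}

By the two claims, the budget $\mathrm{cost}(\emptyset)-\tau$ gives an equivalent instance. It has at most $87N$ vertices, so the theorem follows from Lemma~\ref{lem:signed}.
\end{proof}

\section{Multiway Cut and $0$-Extension}

Let $\mu$ be a metric with rational values on a finite set $T$ of \emph{terminals}, and let $G$ be a graph with $T\subseteq V(G)$. A \emph{labeling} is a map $\varphi\colon V(G)\to T$ that fixes every terminal. It \emph{cuts} the edges whose ends have different labels, and its \emph{cost} is $\sum_{uv\in E(G)}\mu(\varphi(u),\varphi(v))$.

\defproblem{$0$-Extension$(\mu)$}{A simple graph $G$ with $T\subseteq V(G)$, and a budget.}{Is there a labeling whose cost is within the budget?}

\textsc{Multiway Cut} is the case of the \emph{uniform} metric, in which distinct terminals have distance $1$. Here we also allow $T$ to be part of the input. We first give the sparsification algorithm and then the matching lower bounds.

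Call a vertex set $C$ \emph{$\alpha$-expanding} if every $X\subseteq C$ with $|X|\le|C|/2$ has at least $\alpha|X|$ edges to $C\setminus X$. The following decomposition is well known.

\begin{lemma}\label{lem:decomp}
Given a graph on at most $n$ vertices and a rational $\alpha>0$, one can partition its vertices in polynomial time into $\alpha$-expanding clusters with $O(\alpha n\log^2n)$ edges between different clusters.
\end{lemma}
\begin{proof}
The expansion of a cut is its number of edges divided by the size of its smaller side. Leighton and Rao~\cite{LR} give a polynomial-time algorithm that finds a cut whose expansion is within a factor $\gamma=O(\log n)$ of the minimum. Start with one cluster and run this algorithm on the subgraph it induces. If the cut found has expansion less than $\gamma\alpha$, split the cluster and recurse. Otherwise the cluster is $\alpha$-expanding. Charge the edges of each split to the vertices of its smaller side. A vertex is charged at most $\log_2n$ times, and at most $\gamma\alpha$ each time.
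\end{proof}

\begin{definition}
A labeling is \emph{$k$-stable} if it satisfies two conditions.
\begin{enumerate}
\item It cuts at most $k$ edges whose ends are both non-terminals.
\item Whenever more than half of the neighbors of a non-terminal $v$ share a label, $v$ has that label.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:stable}
In an $n$-vertex graph, every optimal labeling for \textsc{Multiway Cut} is $n$-stable. For a fixed metric $\mu$ there is an integer $c_\mu$ such that every optimal labeling is $c_\mu n$-stable.
\end{lemma}
\begin{proof}
Let $\varphi$ be optimal. Suppose that a non-terminal $v$ has label $a$, while most of its neighbors have a label $a'\ne a$. Relabel $v$ with $a'$. Each edge to such a neighbor becomes cheaper by $\mu(a,a')$. By the triangle inequality, each other edge becomes dearer by at most $\mu(a,a')$. This contradicts optimality and proves the second condition.

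For the first condition, compare $\varphi$ with a labeling $\psi$ that gives all non-terminals the same label. It cuts at most $n|T|$ edges. So we may take $c_\mu=\lceil\rho|T|\rceil$, where $\rho$ is the ratio of the largest to the smallest positive distance. For the uniform metric, observe that $\varphi$ cuts all but at most one of the edges from any non-terminal to $T$, because the graph is simple. On the edges incident with $T$, it therefore saves at most $n$ compared with $\psi$. As $\psi$ cuts no other edge, $\varphi$ cuts at most $n$ other edges.
\end{proof}

\begin{lemma}\label{lem:edge}
There are a constant $c$ and a polynomial-time algorithm with the following behavior. Given $G$, $T$ and $k\ge1$ with $|E(G)|>c(n\sqrt k\log n+n|T|)$, it finds an edge $e$ whose ends receive the same label in every $k$-stable labeling of $G-e$.
\end{lemma}
\begin{proof}
Put $\alpha=\lceil\sqrt k\rceil/\lceil\log_2n\rceil$ and $z=2(k+1)/\alpha=O(\sqrt k\log n)$. Apply Lemma~\ref{lem:decomp} to $G-T$. The number $m'$ of edges between clusters is $O(n\sqrt k\log n)$.

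For a non-terminal $v$, let $\mathrm{in}(v)$ be the number of its neighbors in its own cluster. Let $\mathrm{out}(v)$ be the number of its other neighbors in $G$. Call $v$ \emph{settled} if
\[
\mathrm{in}(v)>\mathrm{out}(v)+2z+1 .
\]
The number of edges that lie inside a cluster and have an unsettled end is at most
\[
\sum_{v\notin T}\bigl(\mathrm{out}(v)+2z+1\bigr)\le2m'+n|T|+(2z+1)n .
\]
At most $m'+n|T|$ edges do not lie inside a cluster. Hence, if $c$ is large enough, some edge $e$ joins two settled vertices of one cluster $C$. We output $e$.

Let $\varphi$ be a $k$-stable labeling of $G-e$. It cuts at most $k+1$ edges of $G[C]$. A label class of $C$ with $x\le|C|/2$ vertices is incident with at least $\alpha x$ of these edges, and each edge is incident with two classes. So all such classes together have at most $z$ vertices. Since $C$ contains a settled vertex, $|C|>z$. It follows that all but at most $z$ vertices of $C$ share one label $a$.

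Let $v$ be an end of $e$. Because $G$ is simple, $v$ has at least $\mathrm{in}(v)-1-z$ neighbors with label $a$ in $G-e$, and at most $\mathrm{out}(v)+z$ neighbors with other labels. The first number is larger, as $v$ is settled. By stability, $\varphi(v)=a$.
\end{proof}

\begin{theorem}\label{thm:upper}
Given an $n$-vertex instance of \textsc{Multiway Cut} with $q$ terminals, one can compute in deterministic polynomial time a spanning subgraph with $O(n^{3/2}\log n+qn)$ edges that has the same optimal cost and the same optimal labelings. For every fixed metric $\mu$, the same holds for \textsc{$0$-Extension$(\mu)$} with $O(n^{3/2}\log n)$ edges.
\end{theorem}
\begin{proof}
Take $k=n$ or $k=c_\mu n$ as in Lemma~\ref{lem:stable}. As long as Lemma~\ref{lem:edge} applies, delete the edge $e$ that it finds. Consider one deletion. Every optimal labeling of $G-e$ is $k$-stable, so it does not cut $e$ and has the same cost in $G$. No labeling is cheaper in $G$ than in $G-e$. Thus the two optimal costs agree, and so do the two sets of optimal labelings.
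\end{proof}

For the lower bounds we need to evaluate circuits with labelings. A \emph{gadget} is a multigraph that contains $T$ and has some distinguished non-terminals, called \emph{ports}. Its \emph{cost function} maps labels of the ports to the minimum cost of a labeling that extends them. A \emph{switch} is a gadget with two ports whose cost function is minimized exactly by $(\top,\bot)$ and $(\bot,\top)$, for two distinct terminals $\top$ and $\bot$. We read these terminals as true and false.

\begin{lemma}[Dahlhaus et al.~\cite{DJPSY}]\label{lem:switch}
The uniform metric on at least three terminals has a switch whose number of edges does not depend on $|T|$.
\end{lemma}
\begin{proof}
Let $1,2,3$ be terminals. For distinct $i,j\in[3]$, create a vertex $x_{ij}$ with four edges to $i$ and four edges to $j$. Join two of these six vertices if they agree in the first index or in the second index. This forms a $6$-cycle.

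If some $x_{ij}$ has a label outside $\{i,j\}$, the cost is at least $28$. Otherwise the terminal edges cost $24$, and a cycle edge is uncut exactly when both ends are labeled with their common index. The uncut cycle edges form a matching, so the cost is at least $27$. Equality holds exactly when all vertices use their first index or all use their second. Take $x_{12}$ and $x_{21}$ as the ports.
\end{proof}

\begin{lemma}\label{lem:circuit}
Suppose that $\mu$ has a switch. Given a Boolean circuit with input set $X$ and $S$ gates of fan-in at most two, one can compute in polynomial time a number $m_0$ and a simple graph $J$ with $O(|X|+S)$ non-terminals, in which $X\cup T$ is an independent set, such that the following hold.
\begin{enumerate}
\item Every labeling of $J$ costs at least $m_0$.
\item A map $X\to T$ extends to a labeling of cost $m_0$ if and only if it takes values in $\{\top,\bot\}$ and the circuit accepts it.
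\item For the uniform metric, a labeling that gives $j$ vertices of $X$ a label outside $\{\top,\bot\}$ costs at least $m_0+2j$. In this case the hidden constant does not depend on $|T|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Gluing gadgets along ports and terminals adds their cost functions. Up to a positive factor, we can thus realize nonnegative rational combinations of cost functions, and we can minimize over a port.

Let $h$ be the cost function of the switch. After replacing $h(x,y)$ by $h(x,y)+h(y,x)$, it is symmetric. Name the two terminals so that $\delta:=h(\top,\top)-h(\bot,\bot)\ge0$, and set
\[
h'(x,y)=h(x,y)+\frac{\delta}{2\mu(\top,\bot)}\bigl(\mu(\top,x)+\mu(\top,y)\bigr).
\]
Then $h'(\top,\top)=h'(\bot,\bot)>h'(\top,\bot)=h'(\bot,\top)$. The function $u(x)=\min_yh(x,y)$ is minimized exactly by $\top$ and $\bot$. So for a large constant $C$, the function
\[
h'(x,y)+h'(y,z)+h'(z,x)+C\bigl(u(x)+u(y)+u(z)\bigr)
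\]
is minimized exactly by the triples over $\{\top,\bot\}$ that are not all equal. This gives a gadget for the constraint $\mathrm{NAE}(x,y,z)$. For the uniform metric, the switch has integer costs and a bounded number of edges, so $C$ need not depend on $|T|$.

Convert the circuit in the usual way into $O(|X|+S)$ clauses with three literals each, using a new variable for each gate. For every variable $x$, including all inputs, introduce $\bar x$ with the constraint $\mathrm{NAE}(x,\bar x,\bar x)$. Replace a clause $\ell_1\vee\ell_2\vee\ell_3$ by $\mathrm{NAE}(\ell_1,\ell_2,w)$ and $\mathrm{NAE}(\bar w,\ell_3,\bot)$, for a new variable $w$ with its own negation $\bar w$.

Insert two copies of the gadget for each constraint, and let $m_0$ be the sum of the minima of all copies. The first two properties follow. The third holds because each $x\in X$ has its own constraint $\mathrm{NAE}(x,\bar x,\bar x)$ and costs are integers. Finally, delete loops and subdivide every edge once. By the triangle inequality, this does not change the minimum cost for any given labels of the old vertices.
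\end{proof}

\begin{theorem}\label{thm:lower}
If $\mu$ has a switch, then \textsc{$0$-Extension$(\mu)$} has no generalized kernel of size $O(n^{3/2-\varepsilon})$ for any $\varepsilon>0$, unless \containment.
\end{theorem}
\begin{proof}
We give a composition of degree $3/2$. Let $P=\lceil t^{1/3}\rceil$ and $w=P\kappa s$. Index the inputs as $G_{\ell,i,j}$ with $\ell,i,j\in[P]$. Steps 1 to 3 build a directed network, whose directions serve only the analysis.
\begin{enumerate}
\item Create layers $0,\dots,P$. Layer $\ell$ consists of the $2w$ vertices $(\ell,i,p,\sigma)$, where $i\in[P]$, $p$ is a pick, and $\sigma\in\{0,1\}$.
\item For all $\ell,i,j\in[P]$, all picks $p,p'$, and $\sigma\in\{0,1\}$, add an arc from $(\ell-1,i,p,\sigma)$ to $(\ell,j,p',\sigma')$. Here $\sigma'=1-\sigma$ if $p$ and $p'$ are compatible in $G_{\ell,i,j}$, and $\sigma'=\sigma$ otherwise.
\item Add $w$ parallel arcs from $\top$ to each vertex of layer $0$. Add $w$ parallel arcs from each vertex of layer $P$ to $\bot$.
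\item Form a circuit whose inputs are all vertices of the layers and which computes
\[
\bigvee_{\ell\in[P]}\Bigl[\Bigl(\bigvee_{i\in[P]}\bigwedge_{c\in[\kappa]}\bigvee_{u\in[s]}\neg(\ell-1,i,(c,u),0)\Bigr)\wedge
\Bigl(\bigvee_{j\in[P]}\bigwedge_{c\in[\kappa]}\bigvee_{u\in[s]}(\ell,j,(c,u),0)\Bigr)\Bigr].
\]
It has $O(Pw)$ gates. Add the graph $J$ that Lemma~\ref{lem:circuit} gives for it.
\item Forget the directions and subdivide each edge of Step 3. Set the budget to $m_0+2w^2\mu(\top,\bot)$.
\end{enumerate}
The result is a simple graph. As before, the subdivision does not affect minimum costs, so we ignore it in the analysis.

\begin{claim}
There is a labeling within the budget if and only if some input has a $\kappa$-clique.
\end{claim}
\begin{proof}
Every vertex of a layer has $w$ incoming and $w$ outgoing arcs, and the network is acyclic. Its arcs can therefore be partitioned into $2w^2$ paths from $\top$ to $\bot$. By the triangle inequality, each path costs at least $\mu(\top,\bot)$. If all labels on a path lie in $\{\top,\bot\}$, equality holds exactly when none of its arcs leads from label $\bot$ to label $\top$. Together with Lemma~\ref{lem:circuit}, this shows that the budget can be met if and only if there is a truth assignment to the layers such that the circuit accepts and no arc leads from a false vertex to a true one.

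$(\Rightarrow)$ Since the circuit accepts, there are $\ell,i,j$ and full sets $F,F'$ such that $(\ell-1,i,p,0)$ is false for all $p\in F$, and $(\ell,j,p',0)$ is true for all $p'\in F'$. No arc joins these vertices. By Step 2, all pairs $p\in F$, $p'\in F'$ are compatible in $G_{\ell,i,j}$. Observation~\ref{obs:picks} gives a $\kappa$-clique.

$(\Leftarrow)$ Suppose that $G_{\ell,i,j}$ has a $\kappa$-clique, and take $F,F'$ from Observation~\ref{obs:picks}. Make the layers before $\ell$ true, except for the vertices $(\ell-1,i,p,0)$ with $p\in F$. Make the other layers false, except for the vertices $(\ell,j,p',0)$ with $p'\in F'$. The circuit accepts. An arc from false to true would have to join two of the exceptional vertices, and compatibility excludes this.
\end{proof}

The layers and $J$ have $O(Pw)$ vertices, and Step 5 adds $4w^2$ more. The total is $O(t^{2/3}s^4)$, so Theorem~\ref{thm:bjk} applies with $d=3/2$.
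\end{proof}

The restriction to simple graphs in Theorem~\ref{thm:upper} is necessary. If parallel edges are allowed, the construction works with just two layers, with $P=\lceil\sqrt t\rceil$, and without subdividing the edges of Step 3. It then has degree $2$.

Next we show that the term $qn$ is necessary as well.

\begin{theorem}\label{thm:many}
Let $\beta\in(0,1]$ be rational. \textsc{Multiway Cut} with at most $n^\beta$ terminals has no generalized kernel of size $O(n^{1+\beta-\varepsilon})$ for any $\varepsilon>0$, unless \containment.
\end{theorem}
\begin{proof}
Let $P=\lceil t^{1/(1+\beta)}\rceil$ and $Q=\lceil P^\beta\rceil$. Index the inputs as $G_{i,j}$ with $i\in[P]$ and $j\in[Q]$. The terminals are the three terminals of the switch, which include $\top$ and $\bot$, and further terminals $a_1,\dots,a_Q$.
\begin{enumerate}
\item Form a circuit with inputs $x_{i,u}$ and $y_{i,e}$, for $i\in[P]$, $u\in[s]$ and $e\in\binom{[s]}2$. It accepts if, for some $i$, the set $U$ of all $u$ with $x_{i,u}$ true has at least $\kappa$ elements and $y_{i,e}$ is true for every $e\subseteq U$. Add the graph $J$ of Lemma~\ref{lem:circuit}.
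\item Add a \emph{hub} vertex. For each $y_{i,e}$ add a \emph{reader}. Join it to the hub, to $y_{i,e}$, to $\bot$, and to every $a_j$ with $e\in E(G_{i,j})$.
\item Add $P\binom s2+1$ \emph{helpers}. Join each of them to the hub and to all of $a_1,\dots,a_Q$.
\item Set the budget to $m_0+\sum_v(\deg v-2)$, where $v$ ranges over the readers and helpers.
\end{enumerate}
Each edge outside $J$ is incident with exactly one reader or helper $v$. The best label for $v$ is a most frequent label among its neighbors. If this label occurs $\nu$ times, we say that $v$ has \emph{excess} $2-\nu$. A reader always has excess at least $-1$. A helper has excess $0$ if the hub has some label $a_j$, and excess $1$ otherwise.

Consider a labeling within the budget. There are more helpers than readers, so the hub has some label $a_j$. A reader now has negative excess only if its vertex $y_{i,e}$ has label $a_j$, and each such vertex costs $2$ extra in $J$. Hence this does not happen. So all excesses are zero and the circuit accepts. A reader with $y_{i,e}$ true has excess zero only if it is adjacent to $a_j$. The set $U$ found by the circuit is therefore a clique of $G_{i,j}$.

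Conversely, let $U$ be a $\kappa$-clique of $G_{i,j}$. Label the hub $a_j$. Make $x_{i,u}$ true for $u\in U$, make $y_{i,e}$ true for $e\subseteq U$, and make all other circuit inputs false. The circuit accepts and all excesses are zero.

The graph has $O(Ps^{O(1)})$ vertices. Adding $O(P)$ isolated vertices ensures that $Q+3\le n^\beta$. This is a composition of degree $1+\beta$.
\end{proof}

To cover all metrics we use the dichotomy of Thapper and \v{Z}ivn\'y~\cite{TZ}. It states that for every finite-valued constraint language that is a core, either the basic linear program solves all instances, or the language with constants expresses a binary function minimized exactly by $(a,b)$ and $(b,a)$ for some $a\ne b$. Consider the language consisting of $\mu$ and the unary functions $\mu(a,\cdot)$ for $a\in T$. It is a core, since $a$ is the unique minimizer of $\mu(a,\cdot)$. The functions it expresses are cost functions of gadgets, up to a positive factor and an additive constant. So either \textsc{$0$-Extension$(\mu)$} is solvable in polynomial time, or $\mu$ has a switch. The tractable metrics were identified explicitly by Karzanov~\cite{Karzanov} and Hirai~\cite{Hirai}.

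A graph with $m$ edges can be encoded in $O((n+m)\log n)$ bits. Combining Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:many} with Lemma~\ref{lem:switch} therefore gives our main result.

\begin{theorem}\label{thm:main}
Assume that \ncontainment.
\begin{enumerate}
\item For every fixed $q\ge3$, \textsc{Multiway Cut} with $q$ terminals has sparsification exponent $3/2$.
\item For every rational $\beta\in(0,1]$, \textsc{Multiway Cut} with at most $n^\beta$ terminals has sparsification exponent $\max\{3/2,1+\beta\}$.
\item For every fixed metric $\mu$, \textsc{$0$-Extension$(\mu)$} is either solvable in polynomial time or has sparsification exponent $3/2$.
\end{enumerate}
\end{theorem}

\section{Matching Cut}

Lemma~\ref{lem:decomp} also sparsifies a problem whose input is just a graph. A \emph{matching cut} is a partition of the vertices into two nonempty sets such that every vertex has at most one neighbor on the other side. Deciding whether one exists is NP-complete~\cite{Chvatal}.

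\begin{theorem}\label{thm:mc}
Given an $n$-vertex graph, one can compute in polynomial time a spanning subgraph with $O(n\log^2n)$ edges that has the same matching cuts.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:decomp} with $\alpha=3$. If no edge lies inside a cluster, the graph has $O(n\log^2n)$ edges and we stop. Otherwise, delete an edge $e$ inside a cluster $C$ and repeat.

Every matching cut of $G$ is a matching cut of $G-e$. Conversely, suppose that a matching cut of $G-e$ splits $C$, and let $X$ be the smaller part of $C$. Then at least $3|X|-1>|X|$ edges of $G-e$ lead from $X$ to the other side, which is impossible. So the cut does not separate the ends of $e$, and it is a matching cut of $G$.
\end{proof}

\section{Conclusion}

Problems whose solution is a set of edges behave in at least three ways under sparsification. Assuming \ncontainment, \textsc{Cluster Editing} and \textsc{Feedback Arc Set in Tournaments} need essentially $n^2$ bits, \textsc{Multiway Cut} with few terminals needs essentially $n^{3/2}$, and \textsc{Matching Cut} needs only a near-linear number. The suspicion in~\cite{JP17} that edge problems might be sparsifiable is thus correct, although it fails for all three examples given there.

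Our bounds determine exponents and leave lower-order factors open. In particular, we do not know whether the logarithm in Theorem~\ref{thm:upper} can be removed.

Two further questions seem natural. Does the exponent $3/2$ also govern routing problems, such as integral two-commodity flow in simple undirected graphs? And does Theorem~\ref{thm:ce} extend from induced paths on three vertices to every NP-hard problem of editing to $H$-free graphs?

\end{document}
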